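\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Perfect State Transfer without State Initialization at Twice the Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a time-independent nearest-neighbor Hamiltonian that transfers a qubit perfectly across $N$ spins, whatever the state of the rest of the chain. Unlike the protocol of Phys. Rev. A {\bf 79}, 054304 (2009), it needs no encoding and only one accessible spin at each end. With couplings of norm at most $J$ the transfer takes the time $\pi(N+4)/(8J)$. This is asymptotically half the time of that protocol and of the Ising mirror of Phys. Rev. Research {\bf 4}, L012023 (2022). For even $N$ we prove that it is the exact minimum among static Jordan--Wigner chains. If an error vanishing with $N$ is tolerated, a variant needs only $(1+o(1))N/(4J)$, which is optimal to leading order among all nearest-neighbor Hamiltonians.
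\end{abstract}
\maketitle

A quantum processor built of separate registers needs a way to move qubits between them. Bose proposed to leave this task to the free evolution of a chain of permanently coupled spins \cite{bose}. Since the interior of such a wire is inaccessible, the transfer should work for any state of the wire. Since the wire decoheres, it should also be fast. To compare transfer times we follow Ref.~\cite{bapat} and consider $N$ spins-$\frac12$ with
\begin{equation}
\label{model}
H=\sum_{j=1}^{N-1}K_j+\sum_{j=1}^{N}B_j,\qquad \|K_j\|\le J .
\end{equation}
Here $K_j$ acts on spins $j$ and $j+1$, $B_j$ is an arbitrary field on spin $j$, and $\|\cdot\|$ is the operator norm. We put $\hbar=1$ and $O(s)=e^{iHs}Oe^{-iHs}$. The Pauli matrices $X_j,Y_j,Z_j$ have eigenvalues $\pm1$.

Christandl {\em et al.} and Nikolopoulos {\em et al.} \cite{christ,niko} found an $xx$ chain that, once fully polarized, transfers a qubit perfectly in a time close to $\pi N/(4J)$. Yung showed that a static chain conserving the magnetization cannot carry a single excitation perfectly from end to end in less than $\pi(N-1)/(4J)$ \cite{yung}. Heralding \cite{xie} and time-dependent control \cite{yuan,murphy} allow shorter times. With optimal control one approaches the flight time of the fastest spin waves, which for the $xx$ coupling is $N/(2J)$.

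Di Franco {\em et al.} \cite{difranco} dispensed with the polarization at the price of measurements and a classical message. Markiewicz and Wie\'sniak \cite{mw} removed these too, by encoding the qubit in the states $|01\rangle,|10\rangle$ of two end spins. Related codes are discussed in Refs.~\cite{kay,yao}. Bapat {\em et al.} \cite{bapat} later found a static chain that needs no code. The protocols of Refs.~\cite{difranco,mw,bapat} all take $\pi N/(4J)$ to leading order, and we know of no faster static protocol for perfect transfer without initialization. Lower bounds for this task come from the Frobenius light cone \cite{tran,chenlucas,upadhyaya}.

In this report we halve the transfer time. Our chain is static, uses no code, and delivers the qubit exactly. For large $N$ it does so before the fastest spin wave of an $xx$ chain with the same $J$ would arrive. We then prove that this speed is optimal among static chains solvable by the Jordan--Wigner transformation, with or without codes. Finally, we find the optimal speed among all Hamiltonians (\ref{model}) when the transfer need only become perfect as $N\to\infty$.

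We begin with the result of Ref.~\cite{bapat}, which is the closest to ours. Its Hamiltonian is a combination of
\begin{equation}
\label{ising}
X_1,\ Z_1,\ X_1X_2,\ Z_2,\ \dots,\ X_{N-1}X_N,\ Z_N,\ X_N .
\end{equation}
These terms are the links of a chain of $2N+2$ Majorana operators. With the coupling profile of Ref.~\cite{christ} the Majorana chain is mirrored, and the end fields $X_1,X_N$ turn this into an exact reversal of the spins. For even $N$ it takes the time $\pi(N+1)/(4J)$. We borrow both the profile and the end fields. However, to send a qubit one need not reverse the whole wire, and in the interior half of the links can be saved.

Our protocol sends $q$ qubits at once, $1\le q\le N/2$. Put $n=N+2q+1$ and let $h_1,\dots,h_n$ be, in this order,
\begin{align}
&X_1,\ Z_1,\ X_1X_2,\ Z_2,\ \dots,\ X_{q-1}X_q,\ Z_q,\nonumber\\
&X_qY_{q+1},\ X_{q+1}Y_{q+2},\ \dots,\ X_{N-q-1}Y_{N-q},\label{list}\\
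&X_{N-q}X_{N-q+1},\ Z_{N-q+1},\ \dots,\ X_{N-1}X_N,\ Z_N,\ X_N.\nonumber
\end{align}
The rows have $2q$, $N-2q$, and $2q+1$ entries. Up to local rotations, the middle row is the Kitaev, or compass, chain \cite{kitaev}. The Hamiltonian is
\begin{equation}
\label{ham}
H=\sum_{a=1}^{n}c_ah_a,\qquad c_a=\frac{2J}{n+1}\sqrt{a(n+1-a)} .
\end{equation}
Every bond occurs once in (\ref{list}) and $c_a\le J$, so condition (\ref{model}) holds. The field coefficients do not exceed $J$ either. For a single qubit,
\begin{align}
H={}&c_1X_1+c_2Z_1+\sum_{j=1}^{N-2}c_{j+2}X_jY_{j+1}\nonumber\\
&+c_{N+1}X_{N-1}X_N+c_{N+2}Z_N+c_{N+3}X_N .\label{hamone}
\end{align}

To solve the dynamics we add an auxiliary spin $0$, which serves only the calculation \cite{colpa}, and replace $h_1$ by $Z_0X_1$. The operator $Z_0$ is conserved, and the sector $Z_0=1$ is the physical chain. Consecutive entries of (\ref{list}) anticommute, and all other pairs commute. Define
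\begin{equation}
\gamma_0=Y_0,\qquad \gamma_a=-i\gamma_{a-1}h_a\quad(1\le a\le n).
\end{equation}
By induction, $\gamma_a$ is a Hermitian Pauli string that anticommutes with $h_b$ exactly when $b\in\{a,a+1\}$. For $b>a$ we have $\gamma_b\propto\gamma_ah_{a+1}\cdots h_b$, so $\gamma_a$ and $\gamma_b$ anticommute. Thus the $\gamma_a$ are Majorana operators, and $h_a=i\gamma_{a-1}\gamma_a$. The map $A=i[H,\cdot\,]$ acts on their real span as the antisymmetric matrix
\begin{equation}
\label{hop}
A\gamma_a=2c_{a+1}\gamma_{a+1}-2c_a\gamma_{a-1},
\end{equation}
where $c_0=c_{n+1}=0$.

Identify $\gamma_a$ with the monomial $\binom na^{1/2}u^{n-a}v^a$. Then Eq.~(\ref{hop}) becomes $A=\omega(v\partial_u-u\partial_v)$ with $\omega=4J/(n+1)$, so $e^{sA}$ rotates the variables $(u,v)$ by the angle $\omega s$. In particular,
\begin{equation}
\label{binom}
\gamma_0(s)=\sum_{a=0}^n\binom na^{1/2}\cos^{n-a}(\omega s)\sin^a(\omega s)\,\gamma_a .
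\end{equation}
The angle reaches $\pi/2$ at the time
\begin{equation}
\label{time}
t^*=\frac{\pi(N+2q+2)}{8J}.
\end{equation}
At this moment $u\to v$ and $v\to-u$, whence
\begin{equation}
\label{mirror}
\gamma_a(t^*)=(-1)^a\gamma_{n-a},\qquad h_a(t^*)=h_{n+1-a}.
\end{equation}

Now return to the sector $Z_0=1$. For $j\le q$ we have $Z_j=h_{2j}$ and $X_j=h_1h_3\cdots h_{2j-1}$. The same expressions with every $h_a$ replaced by $h_{n+1-a}$ give $Z_{N+1-j}$ and $X_{N+1-j}$. The evolution therefore exchanges all operators of spins $j$ and $N+1-j$, which means that
\begin{equation}
\label{full}
e^{-iHt^*}=\Big(\prod_{j=1}^q\mathrm{SWAP}_{j,N+1-j}\Big)\otimes W
\end{equation}
for some unitary $W$ on the $N-2q$ inner spins. This is an operator identity, so it holds for every initial state of the chain, including states entangled with the message. The receiver has nothing to prepare, measure, or decode. For $q=1$ the time is $\pi(N+4)/(8J)$, and for $q=N/2$ we recover Ref.~\cite{bapat}.

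Equation (\ref{hop}) shows where the gain comes from. A Majorana chain with coefficients $c$ carries a signal over at most $4c$ links per unit time. The $xx$ Hamiltonian consists of two such chains, $X_1X_2,Y_2Y_3,\dots$ and $Y_1Y_2,X_2X_3,\dots$, which share the norm of every bond, so each has $c\le J/2$. The Ising mirror has the full strength $J$, but needs two links per spin. The middle row of (\ref{list}) has the full strength and one link per spin. If each Pauli coefficient were bounded separately, the $xx$ chain would tie with ours to leading order, although it would still need a code. The factor of two over Ref.~\cite{bapat} holds in either convention, because both chains have one Pauli product per bond.

We now turn to optimality. By a Jordan--Wigner chain we mean a static Hamiltonian (\ref{model}) with
\begin{equation}
\label{jw}
K_j=\sum_{\mu,\nu\in\{x,y\}}\kappa^{(j)}_{\mu\nu}\sigma_j^\mu\sigma_{j+1}^\nu ,
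\end{equation}
where $\sigma^x=X$ and $\sigma^y=Y$, and with $B_j\propto Z_j$ for $1<j<N$. The end fields are arbitrary, and no mirror symmetry is assumed. This class contains the $xx$, $xy$, and transverse-field Ising chains, as well as (\ref{ham}). Let $m=\lfloor N/2\rfloor$ and $1\le k\le m$. The sender may prepare any state of the first $k$ spins at time $0$, and the receiver may make any measurement on the last $k$ spins at time $t$. We claim that if even one classical bit is transmitted without error, for every state of the other $N-k$ spins, then
\begin{equation}
\label{boundcode}
t\ge\frac{\pi(m-k+1)}{4J}.
\end{equation}
If $k=q$ and the whole state of the $q$ spins is transferred in this way, up to a fixed unitary, then
\begin{equation}
\label{boundbare}
t\ge\frac{\pi(m+q+1)}{4J}.
\end{equation}
The proof has three steps. Error-free communication forces the exact transfer of a Majorana operator. A static Hamiltonian must then transfer many more of them. All of these have to pass through the middle bond.

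With the auxiliary spin, define $2N+2$ Majorana operators
\begin{align}
&\xi_j^\mu=X_0Z_1\cdots Z_{j-1}\sigma_j^\mu,\nonumber\\
&\eta_L=Y_0,\qquad\eta_R=X_0Z_1\cdots Z_N .
\end{align}
We take them as an orthonormal basis of a real space $V$. Their product is proportional to $Z_0$. Write $V=V_1\oplus\dots\oplus V_N$, where $V_j$ is spanned by $\xi_j^x,\xi_j^y$, with $\eta_L$ added to $V_1$ and $\eta_R$ to $V_N$. One has
\begin{align}
&Z_j=-i\xi^x_j\xi^y_j,&&Z_0\sigma_1^\mu=i\eta_L\xi_1^\mu,\nonumber\\
&X_j\sigma^\nu_{j+1}=-i\xi_j^y\xi_{j+1}^\nu,&&Y_j\sigma^\nu_{j+1}=i\xi_j^x\xi_{j+1}^\nu,\label{dict}\\
&X_N=-i\xi_N^y\eta_R,&&Y_N=i\xi^x_N\eta_R.\nonumber
\end{align}
After the $X_1$ and $Y_1$ parts of $B_1$ are multiplied by $Z_0$, the Hamiltonian is quadratic. Hence $A=i[H,\cdot\,]$ is an antisymmetric block-tridiagonal matrix on $V$. Let $\mu_1,\mu_2$ be the singular values of $\kappa^{(j)}$. Rotations about $z$ bring $K_j$ to the form $\mu_1X_jX_{j+1}\pm\mu_2Y_jY_{j+1}$, so $\|K_j\|=\mu_1+\mu_2$. By (\ref{dict}), the block of $A$ between $V_j$ and $V_{j+1}$ has the trace norm $2(\mu_1+\mu_2)\le2J$.

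Let $V_L$ and $V_R$ be the sums of the first and of the last $k$ spaces $V_j$. Each has dimension $2k+1$. The even polynomials in $V_L$ have degree at most $2k$ and form an algebra of dimension $4^k$. By (\ref{dict}), restriction to $Z_0=1$ maps it onto the operators of the first $k$ spins. The dimensions agree, so this is a $*$-isomorphism. The same holds for $V_R$ and the last $k$ spins. We write $\tilde O$ for the polynomial that corresponds to $O$.

For the first step, put
\begin{equation}
S_0=\{v\in V_R:\ e^{tA}v\in V_L\}.
\end{equation}
Suppose that a bit is sent without error, and take the other spins maximally mixed. There are then a state $\rho$ of the sender and a nonzero positive operator $E$ of the receiver with $\mathrm{Tr}[(1+Z_0)\tilde\rho\tilde E(t)]=0$. The product $\tilde\rho\tilde E(t)$ has degree at most $4k<2N+2$, so it is orthogonal to the monomial $Z_0$. Thus $\mathrm{Tr}[\tilde\rho\tilde E(t)]=0$, and since both factors are positive, $\tilde\rho\tilde E(t)=0$. The factors are nonzero polynomials in $V_L$ and in $e^{tA}V_R$. If these two spaces intersected trivially, the exterior product of the highest-degree parts of the factors would be nonzero. It would then be the highest-degree part of $\tilde\rho\tilde E(t)$, a contradiction. Hence $\dim S_0\ge1$.

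Suppose instead that $k=q$ and the whole state is transferred. Then every operator $O$ of the receiver evolves into an operator $O'$ of the sender, so $(1+Z_0)(\tilde O(t)-\tilde O')=0$. The second factor has degree at most $2q\le N$, and $Z_0$ turns its monomials into monomials of degree at least $N+2$. Therefore $\tilde O(t)=\tilde O'$. Taking $\tilde O=ivv'$ with orthonormal $v,v'\in V_R$, we see that $e^{tA}v\wedge e^{tA}v'$ lies in the exterior square of $V_L$. It follows that $e^{tA}v\in V_L$, so in this case $\dim S_0=2q+1$.

For the second step, let $S_{l+1}=S_l+AS_l$. This extends the familiar argument that perfect transfer between the ends of an $xx$ chain forces mirroring \cite{kay}. Since $A$ is block tridiagonal and commutes with $e^{tA}$, the space $S_l$ lies in the last $k+l$ blocks and $e^{tA}S_l$ lies in the first $k+l$ blocks. For $l\le m-k$ these two nonzero spaces are on opposite sides of bond $m$. Then $S_l$ is not invariant under $A$, and $\dim S_{l+1}>\dim S_l$. Consequently the space $S_{m-k}$, of dimension
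\begin{equation}
\label{dimension}
D\ge\dim S_0+m-k ,
\end{equation}
is carried entirely across bond $m$.

The third step is an estimate of the angles between subspaces, in the spirit of Ref.~\cite{davis}. Let $P$ project onto $V_1\oplus\dots\oplus V_m$, and put $Q=1-P$ and $C=PAQ$. The trace norm of $C$ is at most $2J$. Let the columns of $F(0)$ be an orthonormal basis of $S_{m-k}$, and define
\begin{equation}
F(s)=e^{sA}F(0),\qquad G=F^TPF .
\end{equation}
Then $G(0)=0$, $G(t)=1$, and $\dot G=F^T(C+C^T)F$. At a given time let $y_l$ be orthonormal eigenvectors of $G$, with eigenvalues $g_l\in[0,1]$. The vectors $PFy_l$ are mutually orthogonal with lengths $\sqrt{g_l}$, and the vectors $QFy_l$ are mutually orthogonal with lengths $\sqrt{1-g_l}$. For $0<g_l<1$ denote their directions by $\alpha_l$ and $\beta_l$. For $\epsilon>0$ and $\phi(g)=\frac12\int_0^g[x(1-x)+\epsilon]^{-1/2}dx$ we get
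\begin{align}
\frac{d}{ds}\mathrm{Tr}\,\phi(G)&=\sum_{0<g_l<1}2\phi'(g_l)\sqrt{g_l(1-g_l)}\;\alpha_l^TC\beta_l\nonumber\\
&\le\sum_{0<g_l<1}|\alpha_l^TC\beta_l|\le2J .
\end{align}
The last inequality holds because both families are orthonormal. Integration gives $D\phi(1)\le2Jt$, and $\phi(1)\to\pi/2$ as $\epsilon\to0$. Thus $t\ge\pi D/(4J)$. Together with (\ref{dimension}) this proves (\ref{boundcode}) and (\ref{boundbare}).

For even $N$ the bound (\ref{boundbare}) equals (\ref{time}), so our protocol is exactly optimal in this class for every $q$. For odd $N$ the two differ by $\pi/(8J)$. The case $q=N/2$ also shows that no Jordan--Wigner chain of even length reverses its spins faster than that of Ref.~\cite{bapat}. Codes offer almost no gain in time. Our chain with $q=1$, placed on spins $k,\dots,N-k+1$, already comes within $5\pi/(8J)$ of (\ref{boundcode}).

The argument above relies on the error being exactly zero. Let us now allow errors, and also arbitrary interactions and time dependence in (\ref{model}). The appropriate tool is the quantum walk of the rightmost site of an operator, due to Refs.~\cite{tran,chenlucas}. We repeat that argument to fix the constants. Let the sender prepare $\rho_0$ or $\rho_1$ on $k$ spins, with the rest maximally mixed. Let $\Omega$ be $2^N$ times the difference of the two evolving states of the chain. In the scalar product $\langle O,O'\rangle=2^{-N}\mathrm{Tr}\,OO'$ we have $\langle\Omega,\Omega\rangle\le2^{k+1}$. Write $\Omega=\sum_j\Omega_j$, where $\Omega_j$ collects the Pauli strings whose rightmost nontrivial factor is on spin $j$. Put $b_j=\langle\Omega_j,\Omega_j\rangle^{1/2}$ and $p_j=\sum_{l>j}b_l^2$.

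Only $K_j$ can change $p_j$. It commutes with $\Omega_l$ for $l<j$, and $[K_j,\Omega_j]$ acts on the first $j+1$ spins. Therefore
\begin{equation}
\dot p_j=2\langle\Omega_{j+1},-i[K_j,\Omega_j]\rangle\le4Jb_jb_{j+1}.
\end{equation}
For $\lambda>0$ let $\Phi=\sum_je^{2\lambda j}b_j^2$. Summation by parts and the Cauchy--Schwarz inequality give $\dot\Phi\le8J\Phi\sinh\lambda$, while $\Phi(0)\le2^{k+1}e^{2\lambda k}$. Suppose that the probabilities of some outcome $0\le E\le1$ on the last $k$ spins differ by $\delta>0$ for the two inputs. The traceless part of $E$ has length at most $\frac12$ and is orthogonal to $\Omega_j$ for $j\le N-k$. With $d=N-2k+1$ we obtain
\begin{equation}
\delta\le\tfrac12\sqrt{p_{N-k}(t)}\le2^{k/2}e^{4Jt\sinh\lambda-\lambda d}.
\end{equation}
Put $\Lambda=\ln(2^{k/2}/\delta)$. Since $1-\lambda^2/6\le\lambda/\sinh\lambda\le1$, we have $4Jt\ge d-d\lambda^2/6-\Lambda/\lambda$. The choice $\lambda^3=3\Lambda/d$ yields
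\begin{equation}
\label{cone}
4Jt\ge d-\tfrac12(9d\Lambda^2)^{1/3}.
\end{equation}
For $k=o(N)$ and fixed $\delta$, every protocol without initialization thus needs $t\ge(1-o(1))N/(4J)$.

We now show that this limit is reached by a static chain that transfers an unencoded qubit. Keep the form (\ref{hamone}), with $n=N+3$, but flatten the middle of the profile. A uniform bulk with weakened ends is a known device for ballistic transfer in $xx$ chains \cite{apollaro}. Let $w=\lceil N^{3/4}\rceil$, take $N$ so large that $n\ge3w$, and put $\bar a=\min(a,n+1-a,w)$. We choose
\begin{equation}
\label{flat}
c_a=\frac Jw\sqrt{\bar a(2w-\bar a)},\qquad t=\frac{N+4+(\pi-2)w}{4J}.
\end{equation}
The operator norm of a real combination $x=\sum_ax_a\gamma_a$ is the Euclidean norm of its coefficients. Since $e^{sA}$ is orthogonal, a trial curve $x(s)$ departs from the true solution with the same initial value by at most $\int\|\dot x-Ax\|\,ds$. We follow $\gamma_0$ to the middle of the chain with two trial curves.

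Up to the time $s_0=\pi w/(8J)$ we use (\ref{binom}) with $2w-1$ in place of $n$, so that $\omega=2J/w$. The couplings of that shorter chain agree with (\ref{flat}) for $a\le w$. On link $w+l$, $1\le l\le w$, they differ by at most $Jl^2/w^2$. The numbers $x_a^2$ form a binomial distribution with mean $w-\frac12-\Delta$, where $\Delta=(w-\frac12)\cos2\omega s\ge J(s_0-s)$. By Hoeffding's inequality \cite{hoeffding}, a deviation from the mean by $y$ has probability at most $e^{-y^2/w}$. At both ends of link $w+l$ we therefore have $x_a^2\le e^{-(\Delta^2+l^2/4)/w}$. Hence $\|\dot x-Ax\|$ is at most
\begin{equation}
\label{ramp}
\frac{4J}{w^2}e^{-\frac{\Delta^2}{2w}}\Big(\sum_{l\ge1}l^4e^{-\frac{l^2}{4w}}\Big)^{1/2}
=O\big(Jw^{-3/4}e^{-\frac{\Delta^2}{2w}}\big),
\end{equation}
and its time integral is $O(w^{-1/4})$.

From $s_0$ on we use $x_a=f(a-z)$, where
\begin{equation}
f(y)=\frac{e^{-y^2/(2w)}}{(\pi w)^{1/4}},\qquad z=w-\tfrac12+4J(s-s_0).
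\end{equation}
At $s_0$ the two trial vectors differ by $o(1)$. Indeed, the $\ell^1$ distance between their squared coefficients tends to zero by the local de Moivre--Laplace theorem, and $(x-x')^2\le|x^2-x'^2|$ for $x,x'\ge0$. The center $z$ reaches $n/2$ at the time $t/2$.

If all couplings, including $c_0$ and $c_{n+1}$, were equal to $J$, the coefficients of $\dot x-Ax$ would be $2J[f(y+1)-f(y-1)-2f'(y)]$ at $y=a-z$. By Taylor's formula this vector has norm $O(Jw^{-3/2})$, which contributes $O(Nw^{-3/2})=o(1)$ to the error. The actual coupling on link $w-l$, $1\le l\le w$, falls short of $J$ by at most $Jl^2/w^2$. The resulting term is again bounded by (\ref{ramp}), now with $\Delta=4J(s-s_0)$. The weakened links at the other end are at least as far from the packet and obey the same bound.

Thus $\gamma_0(t/2)$ is within $o(1)$ of a vector invariant under the reflection $M\gamma_a=\gamma_{n-a}$. Equation (\ref{hop}) gives $MAM=-A$, so $M\gamma_0(t/2)=\gamma_n(-t/2)$. It follows that $\zeta=\gamma_0(t)-\gamma_n$ tends to zero in norm.

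It remains to treat $\gamma_1=T_1\gamma_0$ and $\gamma_2=T_2\gamma_0$, where $T_1=A/(2c_1)$ and $T_2=(A^2+4c_1^2)/(4c_1c_2)$. The signed reflection $R\gamma_a=(-1)^a\gamma_{n-a}$ commutes with $A$, and $\zeta=(e^{tA}-R)\gamma_0$. As $T_a^T=\pm T_a$, we have for $a=1,2$
\begin{equation}
\|(e^{tA}-R)\gamma_a\|^2=\|T_a\zeta\|^2\le2\|\zeta\|\,\|T_a^2\gamma_0\| .
\end{equation}
The last factor depends only on $c_2/c_1$, $c_3/c_1$, and $c_4/c_1$. These lie in $[1,2]$, so it stays bounded. Applying $R$ gives the same estimates for $\gamma_n$, $\gamma_{n-1}$, and $\gamma_{n-2}$. The first relation in (\ref{mirror}) therefore holds up to $o(1)$ for the three outer Majorana operators at each end, and
\begin{equation}
\|X_N(t)-X_1\|\to0,\qquad\|Z_N(t)-Z_1\|\to0 .
\end{equation}
The qubit arrives at the time $(1+o(1))N/(4J)$, with an error that vanishes uniformly over all initial states of the wire. By (\ref{cone}), the constant $\frac14$ cannot be lowered.

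In conclusion, a qubit can be sent perfectly through an uninitialized static wire in the time $\pi(N+4)/(8J)$. The protocol keeps the advantages of Ref.~\cite{mw}, since it uses no measurement, classical message, or action of the receiver. It also needs only one spin at each end, and it is asymptotically twice as fast as Refs.~\cite{mw,bapat}. The price is a coupling that does not conserve the magnetization, which by Yung's bound is unavoidable at this speed.

With a vanishing error, the optimal speed of transfer without initialization is $4J$ among all nearest-neighbor Hamiltonians. With zero error, we have proved the optimality of $8J/\pi$ only among static Jordan--Wigner chains. Whether some other static chain can transfer a qubit exactly at a speed between these two values remains open.

\end{document}
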